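\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The ambient growth rate of percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\maketitle

\begin{abstract}
In Bernoulli bond percolation on a Cayley graph, or on any unimodular
transitive graph, count the vertices of an infinite cluster that lie in the
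ball of radius $n$ of the ambient graph. We prove that this number has an
almost sure exponential growth rate, that its expectation has a growth rate,
and that the two are equal. This holds at every parameter for which infinite
clusters exist. The common rate is also the critical bias for transience of
the homesick random walk on the cluster, which extends a theorem of Lyons from
groups to their percolation clusters.
\end{abstract}

\section{Introduction}\label{s intro}

Let $G=(V,E)$ be an infinite, connected, locally finite graph whose
automorphism group $\Gamma$ is transitive and unimodular. Cayley graphs of
infinite, finitely generated groups are the main examples. Fix a vertex $o$,
write $|x|=\dist(o,x)$ for the distance in $G$, and let $B_n$ be the ball of
radius $n$ about $o$. The {\bf growth rate} $\gr(G)=\lim|B_n|^{1/n}$ exists by
submultiplicativity. In {\bf Bernoulli percolation} each edge is open with
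probability $p$, independently of the others. The components of the open
subgraph are called clusters, $K_x$ denotes the cluster of $x$, and $p_c$ is
the threshold for the existence of infinite clusters. This paper is about the
size of $K\cap B_n$ for an infinite cluster $K$, and its relation to
$$
h_n:=\ev|K_o\cap B_n|=\sum_{x\in B_n}\pr(o\leftrightarrow x).
$$

A random walk gives a finer way to measure growth. For an edge $e$, let $|e|$
be the distance in $G$ from $o$ to its nearer endpoint. For $\lambda\ge1$ the
{\bf homesick random walk} $\mathrm{RW}_\lambda$ on a connected subgraph of
$G$ is the reversible walk with conductances $\lambda^{-|e|}$. It can only be
transient if the subgraph grows at least like $\lambda^n$. The converse fails
for general subgraphs, but Lyons (1995) showed that on a Cayley graph the walk
is transient for all $\lambda<\gr(G)$.

Suppose first that $G$ is the $d$-regular tree. A cluster is then a branching
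process, and both $h_n$ and $|K\cap B_n|$ grow at the rate $p(d-1)$. By Lyons
(1990), this number is also the critical bias of the homesick walk on $K$.

How much of this survives on a general graph? If balls are taken in the graph
distance of the cluster itself, their expected volume is submultiplicative,
and Hutchcroft (2024) proved that the almost sure and the expected growth
rates agree. For balls of $G$ there is no evident inequality in either
direction. An open path between nearby vertices may be very long, so a
connection cannot be cut into shorter ones. Connections can be concatenated,
but many concatenations may have the same endpoint. It is also conceivable
that $h_n$ is carried by exponentially rare clusters. Our main result is that
the picture on the tree holds nonetheless.

\begin{thm}\label{t main}
Let $G$ be a unimodular transitive graph, and let $p$ be any parameter at
which infinite clusters exist. Then the limit
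$$
g(p):=\lim_{n\to\infty}h_n^{1/n}
$$
exists, and almost surely every infinite cluster $K$ satisfies the following.
\begin{enumerate}
\item[(a)] $|K\cap B_n|^{1/n}\to g(p)$ as $n\to\infty$.
\item[(b)] $\mathrm{RW}_\lambda$ on $K$ is transient for $1\le\lambda<g(p)$,
and positive recurrent for $\lambda>g(p)$.
\end{enumerate}
\end{thm}

The hard case is that of infinitely many infinite clusters. According to a
recent preprint (OpenAI (2026)), which we do not use, this case occurs for an
interval of $p$ on every nonamenable transitive graph. To our knowledge
neither limit in Theorem \ref{t main} was known to exist there in general.
Hutchcroft (2020) found the order of $\limsup n^{-1}\log h_n$ as
$p\downarrow p_c$ under an $L^2$ boundedness condition. Liu and Xiang (2020)
noted that all infinite clusters have the same lower growth rate. A related
quantity, the Hausdorff dimension of the limit set, was studied by Lalley
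(2001) for certain tessellations of the hyperbolic plane, and by Hutchcroft
and Pan (2024) for products of a tree with an amenable group. For branching
random walk on hyperbolic groups, see Sidoravicius, Wang and Xiang (2023).
General invariant random subgraphs need not have a growth rate, as Tim\'ar
(2014) showed; Ab\'ert, Fraczyk and Hayes (2022) give positive results for
unimodular random trees.

We deduce the hard case from the existence of a random path in the cluster
that spreads out at nearly the best possible rate. A {\bf random path} in a
graph $H$ is a random sequence of vertices $Z_0,Z_1,\ldots$ in which
consecutive terms are equal or adjacent in $H$. We denote its law by $\Q$.

\begin{pro}\label{p main}
Suppose that there are infinitely many infinite clusters, and let
$0<\beta<\limsup n^{-1}\log h_n$. There is an integer $L\ge 1$ such that, with
positive probability, $K_o$ carries a random path with $Z_0=o$ and
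\begin{equation}\label{spread}
\Q(Z_t=z)\le\exp\big(\beta L-\beta\max\{|z|,\,t/L\}\big)
\qquad\mbox{for all $t\ge0$ and $z\in V$.}
\end{equation}
\end{pro}

Thus nearly all of the growth is achieved along open paths of linear length.
Such paths are stable under a small decrease of $p$, which leads to

\begin{cor}[Dependence on the parameter]\label{c cont}
The function $g$ is nondecreasing and left continuous on $(p_c,1]$. It equals
$\gr(G)$ whenever the infinite cluster is unique.
\end{cor}

Right continuity can fail (Example \ref{e jump}). Our second application is to
the disordered networks of Liu and Xiang (2020).

\begin{cor}[Networks with two biases]\label{c two}
Let $p>p_c$ and $1\le\lambda<\gr(G)<\Lambda$. Give each open edge $e$
conductance $\lambda^{-|e|}$ and each closed edge conductance
$\Lambda^{-|e|}$. The resulting network is almost surely transient if
$\lambda<g(p)$, and almost surely recurrent if $\lambda>g(p)$.
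\end{cor}

Section \ref{s outline} explains the argument and lists the results that we
quote. Proposition \ref{p main} is proved in Sections
\ref{s gap}--\ref{s path}. The case of a unique infinite cluster is simpler,
and is treated in Section \ref{s unique}. Theorem \ref{t main} is proved in
Section \ref{s main}, and the corollaries in Section \ref{s cor}.

\section{Outline of the proof}\label{s outline}

Let $d$ be the degree of $G$ and $B(x,r)$ the ball of radius $r$ about $x$.
Put
$$
v:=\log(d+1),\qquad \gamma:=\limsup_{n\to\infty}\frac{\log h_n}{n},
$$
so that $|B_n|\le e^{vn}$. We identify a configuration $\omega$ with its set
of open edges, and regard clusters as graphs. Distances in a subgraph $H$ and
in the open subgraph are denoted $d_H$ and $d_\omega$. Let
$$
A(n,\ell):=\{u\in B_n:\ d_\omega(o,u)\le\ell\}.
$$

The upper bounds in Theorem \ref{t main} are first moment estimates, and all
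the lower bounds follow from transience. So the main task is to build the path
of Proposition \ref{p main}. This is done recursively. The path picks one of
$D$ disjoint subgraphs of the cluster at random, walks to it, and continues
inside it. If the subgraphs start within distance $s$, this step spreads the
path at rate $(\log D)/s$.

To describe the recursion, call a collection $\cE$ of rooted connected
subgraphs $(H,x)$ of $G$ a {\bf property} if
\begin{itemize}
\item[-] it is invariant under $\Gamma$,
\item[-] it is preserved when $H$ is replaced by a larger connected subgraph,
and
\item[-] membership depends only on the ball of some fixed radius about $x$ in
$H$.
\end{itemize}
We write $\cE_x$ for the increasing event $\{(K_x,x)\in\cE\}$. Let
$\cE[D,s,L]$ consist of those $(H,x)$ for which $H$ contains $D$
vertex-disjoint rooted subgraphs $(H_i,y_i)\in\cE$ with
$$
\dist(x,y_i)\le s,\qquad d_H(x,y_i)\le L .
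$$
This is again a property, and by the triangle inequality
\begin{equation}\label{compose}
\big(\cE[D,s,L]\big)[1,s',L']\ \subset\ \cE[D,s+s',L+L'].
\end{equation}

Suppose that $\cE_o$ has probability bounded below. In Section \ref{s branch}
we find $D$ disjoint subgraphs with property $\cE$ within distance about $m$.
This succeeds with a probability $\delta$ for which $D\delta$ is roughly at
least $h_m$. The difficulty is that $\delta$ may be exponentially small in
$m$. Suppose, however, that the cluster is already known to grow at some rate
$\alpha<\gamma$ along paths of linear length. In Section \ref{s reach} we show
that it then meets any property of probability $\delta$ within distance about
$n=\alpha^{-1}\log(1/\delta)$. The two steps together have rate about
$$
\frac{\log D}{m+n}\ \ge\ \frac{\gamma m+\alpha n}{m+n}.
$$
Since $n=O(m)$, this improves on $\alpha$ by a definite amount. The best
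$\alpha$ must therefore be $\gamma$.

In both steps we join distinct clusters by opening $O(\log m)$ edges. For this
we need to know that nearby vertices usually lie in distinct clusters, even
after conditioning on an exponentially unlikely event. That is the subject of
Sections \ref{s gap} and \ref{s cond}.

We use the Harris and BK inequalities, the max-flow min-cut theorem, and the
basic theory of electric networks; see Lyons and Peres (2016) and van den Berg
and Kesten (1985). We also need the following results on percolation on
unimodular transitive graphs.

\begin{fact}\label{f known}\
\begin{enumerate}
\item[(i)] The number of infinite clusters is an almost sure constant, equal
to $0$, $1$ or $\infty$. In the last case $G$ is nonamenable and $p_c<p<1$.
{\rm(See Chapters 7 and 8 of Lyons and Peres (2016). The inequality $p>p_c$ is
due to Benjamini, Lyons, Peres and Schramm (1999).)}
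\item[(ii)] Given a $\Gamma$-invariant measurable set of pairs $(K,\omega)$,
either almost surely all infinite clusters $K$ of $\omega$ belong to it, or
almost surely none do. {\rm(Lyons and Schramm (1999), together with
ergodicity.)}
\item[(iii)] Almost surely, for any two distinct infinite clusters, only
finitely many vertices of one are adjacent in $G$ to the other.
{\rm(Tim\'ar (2006).)}
\item[(iv)] If $\gr(G)>1$ and $p>p_c$, then
$n^{-1}\log|\{u:d_\omega(o,u)\le n\}|$ converges to a positive constant almost
surely on the event that $K_o$ is infinite. {\rm(Hutchcroft (2024).)}
\end{enumerate}
\end{fact}

In Sections \ref{s gap}--\ref{s path} we assume that there are infinitely many
infinite clusters. Constants may depend on $G$ and $p$.

\section{A spectral gap for clusters}\label{s gap}

We first extend Fact \ref{f known} (iii) to arbitrary distances.

\begin{lem}\label{l repel}
Almost surely, for any two distinct clusters $K,K'$ and any $j$, only finitely
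many vertices of $K'$ lie within distance $j$ of $K$.
\end{lem}

\begin{proof}
Fix vertices $x,x'$ and condition on $K_x=K$, where $x'\notin K$. The edges
with no endpoint in $K$ remain independent. Let $N_j$ be the set of vertices
outside $K$ within distance $j$ of $K$. Then $K_{x'}\cap N_1$ is finite, by
Fact \ref{f known} (iii) if both clusters are infinite, and trivially
otherwise.

Suppose that $K_{x'}\cap N_j$ is almost surely finite, and explore $K_{x'}$
one edge at a time. The first tested edge that leads to a given vertex
$z\in N_j$ is open with conditional probability $p$, and then $z\in K_{x'}$.
By the conditional Borel--Cantelli lemma, only finitely many $z\in N_j$ are
adjacent to $K_{x'}$. Every vertex of $N_{j+1}\setminus N_j$ has a neighbor in
$N_j$, so $K_{x'}\cap N_{j+1}$ is finite as well.
\end{proof}

The set $\Sigma=\{\varphi\in\Gamma:|\varphi o|=1\}$ is compact, open and
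symmetric, and it generates $\Gamma$. Let $\mu$ be Haar measure restricted to
$\Sigma$ and normalized. By unimodularity, $\mu$ is symmetric. Call a
probability measure $\nu$ on $V$ {\bf $r$-spread} if it is the law of
$\psi\varphi_1\cdots\varphi_rb$, where $\psi\in\Gamma$ and $b\in V$ are fixed
and the $\varphi_i$ are independent with law $\mu$. Such a measure has finite
support. If $b=o$, it is supported in $B(\psi o,r)$.

Since $G$ is nonamenable and $\Gamma$ is unimodular, $\Gamma$ is nonamenable
(Soardi and Woess (1990)). By Kesten's criterion for locally compact groups
(Berg and Christensen (1974)), convolution by $\mu$ has norm less than $1$ on
$L^2(\Gamma)$. Hence there is $c_0>0$ such that
\begin{equation}\label{gap}
\int\|\varphi f-f\|_2^2\,d\mu(\varphi)\ \ge\ c_0\|f\|_2^2
\end{equation}
for $f\in L^2(\Gamma)$. The same holds on $\ell^2(Y)$ whenever $\Gamma$ acts
on a countable set $Y$ with compact open stabilizers, because $\ell^2(Y)$
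embeds in a direct sum of copies of $L^2(\Gamma)$. We may take $Y=V$. We may
also take the set of nonempty finite sets of edges, which indexes the
Fourier--Walsh basis. So (\ref{gap}) holds for mean zero $f\in L^2(\pr)$ too.

The next lemma bounds the connection probability averaged along a random walk.
Such averages were used by Lyons and Schramm (1999), and the operator norm in
the proof is a co-spectral radius in the sense of Ab\'ert, Fraczyk and Hayes
(2022).

\begin{lem}\label{l gap}
There is $\rho\in(0,1)$ such that every $r$-spread measure $\nu$ satisfies
$$
\ev\sum_K\nu(K)^2\le\rho^{2r},
$$
where the sum is over all clusters.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the space of pairs $(\omega,K)$ with $K$ a cluster of
$\omega$, equipped with $\pr$ times counting measure. The action of $\Gamma$
preserves this measure, and $Tf=\int\varphi f\,d\mu(\varphi)$ is a
self-adjoint contraction of $L^2(\mathcal X)$. The function $\one(b\in K)$ is
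a unit vector, and $\psi T^r$ maps it to $\nu(K)$. So it suffices to show that
$\|T\|<1$.

Suppose that $\|T\|=1$. As $T$ preserves positivity, there are unit vectors
$\xi_n\ge0$ with $\langle T\xi_n,\xi_n\rangle\to1$, that is, with
$\int\|\varphi\xi_n-\xi_n\|_2^2\,d\mu\to0$. The functions
$s_n(\omega)=(\sum_K\xi_n(\omega,K)^2)^{1/2}$ are unit vectors in $L^2(\pr)$,
and are almost invariant in the same sense. By (\ref{gap}) their variances
tend to $0$, so $s_n\to1$ in $L^2(\pr)$.

Let $a_n=\xi_n^2/s_n^2$, and let $a_n$ be the point mass at $K_o$ where
$s_n=0$. For each $\omega$, this is a probability measure on the set of
clusters. We have $\|\sqrt{a_n}-\xi_n\|_2=\|1-s_n\|_2\to0$, so by
Cauchy--Schwarz
$$
\eps_n:=\int\|\varphi a_n-a_n\|_1\,d\mu(\varphi)\to0 .
$$

For distinct clusters $K,K'$, let $\sigma_{K,K'}$ be the uniform distribution
on the vertices of $K'$ that are closest to $K$. This set is finite by Lemma
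\ref{l repel}. Given $n$ and $k$, define a function on $V$ by
$$
f(x):=\ev\sum_{K\ne K'}a_n(K)\,a_k(K')\,\sigma_{K,K'}(x).
$$
Since $\sigma$ is equivariant,
$\|\varphi f-f\|_1\le\|\varphi a_n-a_n\|_1+\|\varphi a_k-a_k\|_1$. We apply
(\ref{gap}) to $\sqrt f$ and use $(\sqrt s-\sqrt t)^2\le|s-t|$. This gives
\begin{equation}\label{pairs}
1-\ev\sum_Ka_n(K)a_k(K)\ =\ \|f\|_1\ \le\ (\eps_n+\eps_k)/c_0 .
\end{equation}
Now $a_na_k\le\min(a_n,a_k)$, so (\ref{pairs}) implies
$\|a_n-a_k\|_1\le2(\eps_n+\eps_k)/c_0$. Thus $a_n$ converges in
$L^1(\mathcal X)$ to a limit $a$. Taking $k=n$ in (\ref{pairs}) shows that
$\ev\sum_Ka(K)^2=1$. So $a$ is almost surely the point mass at a single
cluster $K^*(\omega)$.

The limit $a$ is fixed by $\mu$-almost every $\varphi$, hence by continuity by
all of $\Sigma$, and hence by $\Gamma$. The function
$x\mapsto\ev[\one(x\in K^*)/|K^*|]$ is invariant and summable, so it vanishes,
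and $K^*$ is infinite. Finally, consider the set of pairs $(K,\omega)$ such
that $K^*(\varphi\omega)=\varphi K$ for Haar-almost every $\varphi$. It is
invariant, and by Fubini's theorem it almost surely contains exactly one of
the infinite clusters. This contradicts Fact \ref{f known} (ii).
\end{proof}

\section{Conditioning on an unlikely event}\label{s cond}

For a finitely supported probability measure $\nu$ on $V$, let
$\nu^*=\max_K\nu(K)$ be the largest mass of a cluster. We show that
conditioning increases $\nu^*$ by at most a logarithmic factor over the bound
of Lemma \ref{l gap}. The proof is a weighted form of the universal tightness
argument of Hutchcroft (2021).

\begin{lem}\label{l cond}
Let $C_1=3(2d+1)$. For every $r$-spread $\nu$ and every event $I$ of positive
probability,
$$
\ev[\nu^*\mid I]\le C_1\rho^r\log\frac{e}{\pr(I)} .
$$
\end{lem}

\begin{proof}
Put $\eps=\rho^r$. By Lemma \ref{l gap}, every vertex has mass at most $\eps$,
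and $\pr(\nu^*\ge2\eps)\le1/4$.

Consider a finite rooted subtree of $G$ of mass at least $2\eps$. Among the
vertices whose descendant subtree has mass at least $2\eps$, choose one
farthest from the root. Its descendant subtree has mass at most
$\eps+2d\eps$, and removing it leaves a tree, possibly empty. By repeating
this step, we find $j$ disjoint finite open trees of mass at least $2\eps$ in
any cluster of mass at least $j(2d+1)\eps$. The BK inequality gives
$\pr(\nu^*\ge j(2d+1)\eps)\le4^{-j}$. Therefore
$$
\ev[\nu^*;\,I]\le(2d+1)\eps\sum_{j\ge0}\min\{\pr(I),4^{-j}\}
\le C_1\eps\,\pr(I)\log\frac e{\pr(I)} .\qedhere
$$
\end{proof}

\section{Disjoint branches}\label{s branch}

In this section we convert the vertices counted by $h_m$ into disjoint
subgraphs with a prescribed property. The counting step adapts the
trifurcation argument of Burton and Keane (1989).

\begin{lem}\label{l branch}
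For each $q>0$ there is a constant $C$ such that for every $m\ge2$ there are
integers $r\le C\log m$ and $L_m$ for which the following holds. If $\cE$ is
any property with $\pr(\cE_o)\ge q$, then for some integer $D\ge1$
$$
D\cdot\pr\big(\cE[D,m+r,L_m]_o\big)\ \ge\ m^{-C}h_m .
$$
\end{lem}

\begin{proof}
Choose $\ell\ge m$ with $\ev|A(m,\ell)|\ge h_m/2$. For $u\in B_m$ let
$I_u=\{d_\omega(o,u)\le\ell\}$, and note that $\pr(I_u)\ge p^m$. Let $r$ be
the least positive integer with
$$
C_1\rho^r\big(1+m\log(1/p)\big)\le q^3/6 ,
$$
and put $L_m=\ell+r$. These choices do not depend on $\cE$, and $r=O(\log m)$.

Call a vertex $u$ a {\bf fork} if there are open paths of length at most $r$
from $u$ to three vertices $y_1,y_2,y_3$, and a set $S_u$ of edges of their
union $T_u$, such that the following holds. In $\omega\setminus S_u$ the $y_i$
lie in three distinct clusters, and each of these has property $\cE$ when
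rooted at its $y_i$. We fix one such choice for each fork, and call the three
clusters its {\bf branches}.

{\it Step 1. There are many forks on average.} Fix $u\in B_m$ and an
$r$-spread measure $\nu$ supported in $B(u,r)$. Let $y_1,y_2,y_3$ have law
$\nu$ and be independent of each other and of $\omega$. By the Harris
inequality, the event $I_u\cap\cE_{y_1}\cap\cE_{y_2}\cap\cE_{y_3}$ has
probability at least $q^3\pr(I_u)$. For $i\ne j$, Lemma \ref{l cond} gives
$$
\pr(y_i\leftrightarrow y_j\mid I_u)=\ev\Big[\sum_K\nu(K)^2\ \Big|\ I_u\Big]
\le\ev[\nu^*\mid I_u]\le q^3/6 .
$$
So for some fixed $y_1,y_2,y_3\in B(u,r)$, with probability at least
$q^3\pr(I_u)/2$ the events $I_u$ and $\cE_{y_i}$ all occur and the clusters
$K_{y_i}$ are distinct. Opening geodesics from $u$ to the $y_i$ preserves
$I_u$ and turns $u$ into a fork. It costs a factor of at most $p^{3r}$ in
probability. Summing over $u$, the expected number of forks in $A(m,\ell)$ is
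at least $p^{3r}q^3h_m/4$.

{\it Step 2. Many forks give many disjoint branches.} Let $U$ be a nonempty
set of forks in $A(m,\ell)$ at mutual distances greater than $2r$. The graphs
$T_u$, $u\in U$, are then vertex-disjoint. Call a branch of $u\in U$
{\bf free} if it does not meet $T_{u'}$ for any other $u'\in U$.

Free branches are pairwise disjoint. This is clear for branches of the same
fork. Let $H$ and $H'$ be free branches of different forks $u$ and $u'$. Since
$H$ avoids $T_{u'}$, it is connected in $\omega\setminus S_{u'}$. If it met
$H'$, it would be contained in $H'$. Then $H'$ would contain the root of $H$,
which lies in $T_u$, and $H'$ would not be free.

To count the free branches, declare $u,u'\in U$ adjacent if some open path
joins $T_u$ to $T_{u'}$ and meets no other $T_{u''}$. This graph on $U$ is
connected, because all the $T_u$ lie in $K_o$. Take a spanning tree. Suppose
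that a branch $H$ of $u$ meets $T_{u''}$ for some $u''\ne u$, and let $u'$ be
the neighbor of $u$ on the tree path to $u''$. Then $T_{u'}$ and $T_{u''}$ are
joined by an open path that avoids $T_u$, so $H$ contains $T_{u'}$. Hence the
number of branches of $u$ that are not free is at most the degree of $u$ in
the tree. These degrees sum to less than $2|U|$, so there are at least $|U|$
free branches.

{\it Step 3. The choice of $D$.} Let $X\ge0$ be the largest $D$ for which
$\cE[D,m+r,L_m]_o$ occurs. A maximal set $U$ as in Step 2 contains at least a
fraction $1/|B_{2r}|$ of the forks in $A(m,\ell)$. Since $X\le|B_{m+r}|$,
$$
\frac{p^{3r}q^3h_m}{4|B_{2r}|}\ \le\ \ev X=\sum_{D=1}^{|B_{m+r}|}\pr(X\ge D)
\ \le\ \big(1+\log|B_{m+r}|\big)\max_{D\ge1}D\,\pr(X\ge D).
$$
The lemma follows because $r=O(\log m)$.
\end{proof}

\section{Reaching a rare property}\label{s reach}

Let $\cF$ be a property of small probability $\delta$. The next lemma says
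that a cluster which reaches many more than $1/\delta$ vertices by short paths
is likely to contain a nearby vertex where $\cF$ holds. The bound does not
depend on how large a part of the cluster is needed to verify $\cF$.

\begin{lem}\label{l reach}
There is a constant $C$ for which the following holds. Let $\cF$ be a property
with $\delta=\pr(\cF_o)>0$, let $n,\ell\ge1$ be integers, and put
$w=(\ell+1)\log(e/\delta)$. Then for some integer $r\le C\log w$ the event
$F=\cF[1,n+r,\ell+r]_o$ satisfies
$$
\ev\big[\,|A(n,\ell)|;\ F^c\,\big]\ \le\ w^C/\delta .
$$
\end{lem}

\begin{proof}
Let $r$ be the least positive integer with $C_1\rho^rw\le1/2$. Let $\Pi$ be
the set of simple paths in $G$ of length at most $\ell$ from $o$ to a vertex
of $B_n$, listed in a fixed order. For $\pi\in\Pi$ with endpoint $u_\pi$, let
$D_\pi$ be the event that $F$ fails and no earlier path of $\Pi$ ending at
$u_\pi$ is open. Its indicator is a decreasing function of the graph $K_o$,
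and
\begin{equation}\label{first}
\sum_{\pi\in\Pi}\pr(\pi\mbox{ open},\,D_\pi)=\ev\big[\,|A(n,\ell)|;\ F^c\,\big].
\end{equation}

{\it Step 1. Placing a rare cluster near the end of $\pi$.} Fix $\pi$, and fix
$\psi\in\Gamma$ with $\psi o=u_\pi$. Let $y=\psi\varphi o$, where $\varphi$ is
a product of $r$ independent samples from $\mu$, independent of $\omega$. For
a vertex $x$ of $\pi$, the law $\nu$ of $\varphi^{-1}\psi^{-1}x$ is
$r$-spread, because $\mu$ is symmetric. By invariance and Lemma \ref{l cond},
$$
\pr(\cF_y,\ x\in K_y)=\ev[\nu(K_o);\,\cF_o]\le C_1\rho^r\delta\log(e/\delta).
$$
The sum of these probabilities over the vertices of $\pi$ is at most
$\delta/2$. Hence there is a fixed vertex $y_\pi\in B(u_\pi,r)$ for which the
event
$$
R_\pi:=\cF_{y_\pi}\cap\{K_{y_\pi}\mbox{ contains no vertex of }\pi\}
$$
has probability at least $\delta/2$.

Put $\Omega_\pi=R_\pi\cap\{\pi\mbox{ open}\}\cap D_\pi$. Obtain $\omega'$ from
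$\omega$ by resampling all edges with an endpoint in $K_{y_\pi}$. Then
$\omega'$ has law $\pr$ and is independent of $K_{y_\pi}(\omega)$. On $R_\pi$,
the two configurations agree on $\pi$, and $K_o(\omega)\subset K_o(\omega')$.
So if $R_\pi$ occurs and $\omega'\in\{\pi\mbox{ open}\}\cap D_\pi$, then
$\omega\in\Omega_\pi$. This gives
\begin{equation}\label{place}
\pr(\Omega_\pi)\ \ge\ \frac\delta2\,\pr(\pi\mbox{ open},\,D_\pi).
\end{equation}

Let $T_\pi$ be a geodesic from $u_\pi$ to $y_\pi$, and let $\Omega_\pi^+$ be
the set of configurations obtained from $\Omega_\pi$ by opening $T_\pi$. Then
\begin{equation}\label{open}
\pr(\Omega_\pi^+)\ge p^r\,\pr(\Omega_\pi).
\end{equation}

{\it Step 2. The events $\Omega_\pi^+$ overlap little.} Fix $\omega$, and let
$\Pi_1=\{\pi:\omega\in\Omega_\pi^+\}$. We claim that
\begin{equation}\label{overlap}
|\Pi_1|\le(\ell+1)\,(2d+1)^r\,|B_{2r}| .
\end{equation}
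We may assume that $\Pi_1$ is nonempty. For $\pi\in\Pi_1$, both $\pi$ and
$T_\pi$ are open in $\omega$, and there is a set $S_\pi$ of edges of $T_\pi$
with $\omega\setminus S_\pi\in\Omega_\pi$. The pair $(u_\pi,S_\pi)$ determines
$\pi$, since $\pi$ is the first path to $u_\pi$ that is open in
$\omega\setminus S_\pi$. Given $u_\pi$, there are at most $(2d+1)^r$
possibilities for $S_\pi$. So $\Pi_1$ has a subset $\Pi_2$ of size at least
$|\Pi_1|/((2d+1)^r|B_{2r}|)$ whose paths end at mutual distances greater than
$2r$. The geodesics $T_\pi$, $\pi\in\Pi_2$, are vertex-disjoint.

Choose $\pi\in\Pi_2$ with $d_\omega(o,T_\pi)$ maximal, and let $H$ be the
cluster of $y_\pi$ in $\omega\setminus S_\pi$. Then $(H,y_\pi)\in\cF$ and
$o\notin H$. In particular, every open path from $o$ to $H$ meets $T_\pi$.

Let $\pi'$ be another element of $\Pi_2$. If $T_{\pi'}$ met $H$, it would be
contained in $H$, as it is open, connected and disjoint from $T_\pi$. Every
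open path from $o$ to $T_{\pi'}$ would then meet $T_\pi$ before its end,
contrary to the choice of $\pi$. So $S_{\pi'}$ contains no edge of
$T_\pi\cup H$. On the other hand, $F$ holds whenever $\pi\cup T_\pi\cup H$ is
open, and $F$ fails in $\omega\setminus S_{\pi'}$. Therefore $S_{\pi'}$
contains an edge of $\pi$. The sets $S_{\pi'}$ are disjoint, so
$|\Pi_2|\le\ell+1$. This proves (\ref{overlap}).

By (\ref{first})--(\ref{overlap}),
$$
\frac{\delta p^r}2\,\ev\big[\,|A(n,\ell)|;\ F^c\,\big]
\le\sum_{\pi\in\Pi}\pr(\Omega_\pi^+)\le(\ell+1)(2d+1)^r|B_{2r}| .
$$
Since $w\ge\ell+1\ge2$ and $r=O(\log w)$, the lemma follows.
\end{proof}

\section{Construction of the random path}\label{s path}

Call a number $\alpha>0$ {\bf accessible} if there are $q>0$ and an integer
$M\ge1$ such that
\begin{equation}\label{access}
\pr\big(|A(n,Mn)|\ge e^{\alpha n}\big)\ge2q\qquad\mbox{for all large }n .
\end{equation}
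Accessible numbers are at most $\gamma$, and any positive number below an
accessible one is accessible. By Fact \ref{f known} (i) and (iv), some number
is accessible, with $M=1$. We now combine the two preceding lemmas.

\begin{lem}\label{l step}
Suppose that $0<\alpha<\gamma$ satisfies (\ref{access}), and let
\begin{equation}\label{beta}
0<\beta<\alpha+(\gamma-\alpha)\frac{\alpha}{\alpha+v} .
\end{equation}
Then there is an integer $L\ge1$ for which the following holds. For every
property $\cE$ with $\pr(\cE_o)\ge q$ there are integers $s\ge1$ and
$D\ge e^{\beta s}$ such that $\pr(\cE[D,s,L]_o)\ge q$.
\end{lem}

\begin{proof}
Let $m\to\infty$ along a sequence with $\log h_m=\gamma m+o(m)$. All error
terms below are uniform in $\cE$.

Lemma \ref{l branch} provides a property $\cF=\cE[D,m+r,L_m]$, with
$r=O(\log m)$, whose probability $\delta=\pr(\cF_o)>0$ satisfies
\begin{equation}\label{logD}
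\log D\ \ge\ \gamma m+\log(1/\delta)-o(m).
\end{equation}
Since $D\le|B_{m+r}|\le e^{v(m+r)}$ and $\gamma>0$, we have
$\log(1/\delta)\le vm$ for large $m$. Put
$$
n=\Big\lceil\frac{\log(1/\delta)+\sqrt m}{\alpha}\Big\rceil ,
\qquad\mbox{so that}\qquad
\frac{\sqrt m}\alpha\le n\le\frac{vm}\alpha+o(m).
$$
Apply Lemma \ref{l reach} with $\ell=Mn$. Here $w=O(m^2)$. We get
$r'=O(\log m)$ such that the event $F=\cF[1,n+r',Mn+r']_o$ satisfies
$$
\pr\big(|A(n,Mn)|\ge e^{\alpha n},\ F^c\big)
\le e^{-\alpha n}m^{O(1)}/\delta\le m^{O(1)}e^{-\sqrt m}.
$$
Together with (\ref{access}), this shows that $\pr(F)\ge q$ for large $m$.

By (\ref{compose}), $F$ implies $\cE[D,s,L]_o$, where $s=m+r+n+r'$ and $L$ is
any upper bound for $L_m+Mn+r'$. We can choose $L$ to depend on $m$ but not on
$\cE$. Finally, (\ref{logD}) gives
$$
\log D\ \ge\ \gamma m+\alpha n-o(m)\ =\ \alpha s+(\gamma-\alpha)m-o(m),
$$
while $m\le s\le m(\alpha+v)/\alpha+o(m)$. By (\ref{beta}), we have
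$\log D\ge\beta s$ once $m$ is large. Fixing one such $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p main}]
We first prove the conclusion for $\beta$ as in Lemma \ref{l step}, using the
$q$ and $L$ of that lemma. Let $\cE^k$ be the collection of rooted connected
subgraphs $(H,x)$ that carry a random path $x=Z_0,\ldots,Z_k$ with
\begin{equation}\label{Ek}
\Q(Z_t=z)\le\exp\big(\beta L-\beta\max\{\dist(x,z),\,t/L\}\big)
\qquad\mbox{for all $t\le k$ and $z$.}
\end{equation}
These are properties, and they decrease with $k$. For $t\le L$ the inequality
holds for any random path, because the right side is at least $1$ at every
vertex that can be reached. In particular $\pr(\cE^0_o)=1$.

We claim that $\cE^k[D,s,L]\subset\cE^{k+L}$ whenever $s\ge1$ and
$D\ge e^{\beta s}$. Let $(H,x)$ contain disjoint subgraphs $(H_i,y_i)\in\cE^k$
as in the definition. Pick $i$ uniformly from $\{1,\ldots,D\}$, go from $x$ to
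$y_i$ in exactly $L$ steps, pausing if necessary, and then follow the random
path of $H_i$. A vertex $z$ lies in at most one $H_i$. For that $i$ and $t>L$,
$$
\Q(Z_t=z)\le e^{-\beta s}
\exp\big(\beta L-\beta\max\{\dist(y_i,z),\,t/L-1\}\big).
$$
This implies (\ref{Ek}), since $s\ge\dist(x,y_i)$ and $s\ge1$. The claim
follows.

By the claim, Lemma \ref{l step} and induction, $\pr(\cE^k_o)\ge q$ for all
$k$. So with probability at least $q$ all the events $\cE^k_o$ occur. In that
case a subsequential limit of the laws of the finite random paths is an
infinite random path in $K_o$ satisfying (\ref{spread}).

Next we show that if the conclusion holds for $\beta$, then every positive
number below $\beta$ is accessible. Stop the random path at the first time $t$
with $\max\{|Z_t|,t/L\}=n$. Then $t\le Ln$ and $Z_t\in A(n,Ln)$. A union bound
and (\ref{spread}) give
$$
1\le(Ln+1)\,|A(n,Ln)|\,e^{\beta L-\beta n}.
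$$
With positive probability this holds for all $n$, as required.

Let $\alpha_*\in(0,\gamma]$ be the supremum of the accessible numbers. If
$\alpha_*<\gamma$, then for $\alpha$ slightly below $\alpha_*$ the right side
of (\ref{beta}) exceeds $\alpha_*$. This would produce an accessible number
greater than $\alpha_*$. Hence $\alpha_*=\gamma$, and every
$\beta\in(0,\gamma)$ satisfies (\ref{beta}) for some accessible
$\alpha<\gamma$.
\end{proof}

\section{The case of a unique infinite cluster}\label{s unique}

In this section the infinite cluster is unique. Let $\theta>0$ be the
probability that $K_o$ is infinite. The Harris inequality gives
$\pr(x\leftrightarrow y)\ge\theta^2$ for all $x,y$. So
$\theta^2|B_n|\le h_n\le|B_n|$, and $h_n^{1/n}$ converges to $g=\gr(G)$.

We shall route a flow along the geodesics of $G$. The following lemma is
essentially in Lyons (1995), and we include a proof.

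\begin{lem}\label{l ray}
If $g>1$, there is a random geodesic ray $o=Z_0,Z_1,\ldots$ in $G$ with
$\Q(Z_n=z)\le g^{-n}$ for all $n$ and $z$.
\end{lem}

\begin{proof}
Let $U\subset B_N$ meet every geodesic of length $N$ from $o$, and put
$W_n=\sum_{x\in B_n}g^{-|x|}$. If $|x|\ge N$, then $|x|=|z|+\dist(z,x)$ for
some $z\in U$. By transitivity,
$$
W_n\le|B_N|+W_n\sum_{z\in U}g^{-|z|}.
$$
Submultiplicativity gives $|B_n|\ge g^n$, so $\sum_n|B_n|g^{-n}=\infty$, and
therefore $W_n\to\infty$. It follows that $\sum_{z\in U}g^{-|z|}\ge1$.

Keep only the edges between consecutive spheres, and direct them away from
$o$. By the max-flow min-cut theorem there is a unit flow from $o$ to the
sphere of radius $N$ that sends at most $g^{-|z|}$ through each vertex $z$.
Decompose it into paths, and take a subsequential limit as $N\to\infty$.
\end{proof}

The next proof is a weighted second moment argument, of the kind used for
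trees by Lyons (1990).

\begin{lem}\label{l unique}
If $1\le\lambda<g$, then with positive probability $\mathrm{RW}_\lambda$ is
transient on $K_o$.
\end{lem}

\begin{proof}
Put $c=\theta^2/2$ and fix $m$ with $\lambda^m<cg^m$. Choose $L\ge m$ so that
\begin{equation}\label{block}
\pr(d_\omega(x,y)\le L)\ge c\qquad\mbox{whenever }\dist(x,y)\le m .
\end{equation}
For a geodesic ray $Z$ from $o$, let
$I_j(Z)=\{d_\omega(Z_{(j-1)m},Z_{jm})\le L\}$. This event depends only on the
edges inside $B(Z_{jm},L)$. Fix $k\ge1$, and put
$$
J(Z)=I_1(Z)\cap\cdots\cap I_k(Z),\qquad w(Z)=\one_{J(Z)}/\pr(J(Z)).
$$
On $J(Z)$, concatenate the $k$ short open paths and erase loops, to get an
open path from $o$ to $Z_{km}$. Send $w(Z)$ units of flow along it, and
average over the law $\Q$ of Lemma \ref{l ray}. The result is a flow in $K_o$
from $o$ to the sphere of radius $km$. Its strength $W$ has mean $1$. Let $Y$
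be its energy for the resistances $\lambda^{|e|}$.

For two rays $Z,Z'$, let $t$ be the largest $j\in\{0,\ldots,k\}$ with
$\dist(Z_{jm},Z'_{jm})\le4L$. For $t<j\le k$, the vertex $Z'_{jm}$ is at
distance greater than $2L$ from the whole ray $Z$. Hence
$\bigcap_{t<j\le k}I_j(Z')$ is independent of $J(Z)$, and by the Harris
inequality
$$
\ev[w(Z)w(Z')]\le\frac{\pr\big(\bigcap_{t<j\le k}I_j(Z')\big)}{\pr(J(Z'))}
\le c^{-t}.
$$
For the same reason the two open paths share at most $tL$ edges, each with
$|e|\le tm+L$. For independent rays with law $\Q$, the probability that $t=j$
is at most $|B_{4L}|g^{-jm}$. Therefore
$$
\ev Y\le R:=\sum_{j\ge1}|B_{4L}|\,g^{-jm}\,c^{-j}\,jL\,\lambda^{jm+L}<\infty .
$$

Let $\mathcal C_k$ be the effective conductance in $K_o$ from $o$ to the
sphere of radius $km$. Thomson's principle gives $W^2\le\mathcal C_kY$, so
$\ev\,\mathcal C_k\ge1/R$ by Cauchy--Schwarz. The $\mathcal C_k$ are bounded
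by $d$, and they decrease to the effective conductance to infinity. The latter
thus has positive mean.
\end{proof}

\section{Proof of the main theorem}\label{s main}

\begin{proof}[Proof of Theorem \ref{t main}]
Put $g=e^\gamma$. If $\lambda>g$, then $\sum_{x\in K_o}\lambda^{-|x|}$ has
finite mean. Moving the base point changes each term by a bounded factor, so
by transitivity, almost surely
\begin{equation}\label{sum}
\sum_{x\in K}\lambda^{-|x|}<\infty
\qquad\mbox{for every cluster $K$ and every $\lambda>g$.}
\end{equation}
This gives positive recurrence for $\lambda>g$, and shows that
$\limsup|K\cap B_n|^{1/n}\le g$. If $g=1$, the theorem follows. So assume that
$g>1$, and let $1\le\lambda<g$.

We claim that $\mathrm{RW}_\lambda$ is transient on $K_o$ with positive
probability. If the infinite cluster is unique, this is Lemma \ref{l unique}.
Otherwise choose $\beta$ with $\lambda<e^\beta<g$, and suppose that $K_o$
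carries the random path of Proposition \ref{p main}. Let
$N(z)=\sum_t\Q(Z_t=z)$ be the expected number of visits to $z$. By
(\ref{spread}), we have
$\lambda^{|z|}\Q(Z_t=z)\le e^{\beta L}(\lambda e^{-\beta})^{t/L}$. Minkowski's
inequality then gives
$$
\Big(\sum_z\lambda^{|z|}N(z)^2\Big)^{1/2}
\le\sum_{t\ge0}\Big(\sum_z\lambda^{|z|}\Q(Z_t=z)^2\Big)^{1/2}
\le e^{\beta L/2}\sum_{t\ge0}(\lambda e^{-\beta})^{t/(2L)}<\infty .
$$
The expected net number of times the path crosses an edge defines a unit flow
in $K_o$ from $o$ to infinity. On the edge $xy$ its absolute value is at most
$N(x)+N(y)$. Its energy is therefore at most
$2d\sum_z\lambda^{|z|}N(z)^2<\infty$, which proves the claim.

Moving the base point also changes the conductances by a bounded factor. So
transience of $\mathrm{RW}_\lambda$ is a $\Gamma$-invariant condition on a
cluster. By Fact \ref{f known} (ii), almost surely every infinite cluster
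satisfies it. By Rayleigh's monotonicity principle this holds for all
$1\le\lambda<g$ simultaneously, and part (b) is proved.

The edges of an infinite cluster $K$ between the spheres of radii $n$ and
$n+1$ have total conductance at most $d\,|K\cap B_n|\,\lambda^{-n}$. For large
$n$, these sets are disjoint cutsets separating a fixed vertex of $K$ from
infinity. By transience and the Nash-Williams criterion,
$$
\lambda^{-n}|K\cap B_n|\to\infty\qquad\mbox{for all }1\le\lambda<g .
$$
Hence $|K\cap B_n|^{1/n}\to g$. By Fatou's lemma we also have
$\lambda^{-n}h_n\to\infty$ for these $\lambda$. So $h_n^{1/n}\to g$, which
proves the existence of $g(p)$ and part (a).
\end{proof}

\section{Consequences and an example}\label{s cor}

\begin{proof}[Proof of Corollary \ref{c cont}]
Each $h_n$ is nondecreasing in $p$, and the case of a unique infinite cluster
was noted in Section \ref{s unique}. To prove left continuity at $p$ we may
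assume that $g(p)>1$. Let $0<\alpha<\log g(p)$.

There is an $M$ such that $\ev_p|A(n,Mn)|\ge e^{\alpha n}$ for all large $n$.
If there are infinitely many infinite clusters, this holds because every
number in $(0,\log g(p))$ is accessible. If there is only one, then
(\ref{block}) and the Harris inequality give
$\ev_p|A(n,Ln)|\ge c^{\lceil n/m\rceil}|B_n|$, and $m$ may be taken
arbitrarily large.

Let $p_c<p'<p$. Keeping each open edge with probability $p'/p$ produces
percolation with parameter $p'$. A path of length at most $Mn$ survives with
probability at least $(p'/p)^{Mn}$. Therefore
$$
\log g(p')\ \ge\ \alpha-M\log(p/p').
$$
Now let $p'\uparrow p$, and then $\alpha\uparrow\log g(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c two}]
If $\lambda<g(p)$, any infinite cluster is a transient subnetwork. Suppose
that $\lambda>g(p)$. For $N\le n$, let $U$ be the union of the sets
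$K\cap B_n$ over the finitely many clusters $K$ that meet $B_N$. This is a
finite set containing $B_N$. The closed edges leaving $U$ have total
conductance at most $\sum_{|e|\ge N}\Lambda^{-|e|}$, which tends to $0$ as
$N\to\infty$. For fixed $N$, the total conductance of the open edges leaving
$U$ tends to $0$ as $n\to\infty$, by (\ref{sum}). So $o$ is separated from
infinity by cutsets of arbitrarily small conductance, and the network is
recurrent.
\end{proof}

\begin{eg}\label{e jump}
Let $G$ be the product of the $k$-regular tree, $k\ge3$, with $\mathbb Z$, so
that $\gr(G)=k-1$. Let $p_u$ be the threshold for uniqueness of the infinite
cluster; it is known that $p_c<p_u<1$. Hutchcroft and Pan (2024) proved that
the matrix $\pr(x\leftrightarrow y)$ is bounded on $\ell^2(V)$ for all
$p<p_u$. For such $p$, Cauchy--Schwarz gives $h_n=O(|B_n|^{1/2})$. By
Corollary \ref{c cont}, we get $g(p_u)\le\sqrt{k-1}$, whereas $g(p)=k-1$ for
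all $p>p_u$. So $g$ is not right continuous at $p_u$.
\end{eg}

\begin{rem}
Unimodularity enters through Fact \ref{f known}, the inequality (\ref{gap})
and the symmetry of $\mu$. We do not know whether Theorem \ref{t main} holds
on nonunimodular transitive graphs.
\end{rem}

\section*{References}
\def\labelenumi{[\arabic{enumi}]}
\begin{enumerate}
\item Ab\'ert, M., Fraczyk, M. and Hayes, B. (2022) Co-spectral radius,
equivalence relations and the growth of unimodular random rooted trees.
Preprint, arXiv:2205.06692.
\item Benjamini, I., Lyons, R., Peres, Y. and Schramm, O. (1999)
Group-invariant percolation on graphs. {\it Geom. Funct. Anal.} {\bf 9},
29--66.
\item Berg, C. and Christensen, J. P. R. (1974) On the relation between
amenability of locally compact groups and the norms of convolution operators.
{\it Math. Ann.} {\bf 208}, 149--153.
\item van den Berg, J. and Kesten, H. (1985) Inequalities with applications to
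percolation and reliability. {\it J. Appl. Probab.} {\bf 22}, 556--569.
\item Burton, R. M. and Keane, M. (1989) Density and uniqueness in
percolation. {\it Comm. Math. Phys.} {\bf 121}, 501--505.
\item Hutchcroft, T. (2020) The $L^2$ boundedness condition in nonamenable
percolation. {\it Electron. J. Probab.} {\bf 25}.
\item Hutchcroft, T. (2021) Power-law bounds for critical long-range
percolation below the upper-critical dimension. {\it Probab. Theory Relat.
Fields} {\bf 181}, 533--570.
\item Hutchcroft, T. (2024) Slightly supercritical percolation on nonamenable
graphs II: growth and isoperimetry of infinite clusters. {\it Probab. Theory
Relat. Fields} {\bf 188}, 549--582.
\item Hutchcroft, T. and Pan, M. (2024) Dimension jump at the uniqueness
threshold for percolation in $\infty+d$ dimensions. Preprint,
arXiv:2412.15895.
\item Lalley, S. P. (2001) Percolation clusters in hyperbolic tessellations.
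{\it Geom. Funct. Anal.} {\bf 11}, 971--1030.
\item Liu, Y. and Xiang, K. (2020) Phase transition of disordered random
networks on quasi-transitive graphs. Preprint, arXiv:2010.01530.
\item Lyons, R. (1990) Random walks and percolation on trees. {\it Ann.
Probab.} {\bf 18}, 931--958.
\item Lyons, R. (1995) Random walks and the growth of groups. {\it C. R. Acad.
Sci. Paris S\'er. I Math.} {\bf 320}, 1361--1366.
\item Lyons, R. and Peres, Y. (2016) {\it Probability on Trees and Networks.}
Cambridge University Press.
\item Lyons, R. and Schramm, O. (1999) Indistinguishability of percolation
clusters. {\it Ann. Probab.} {\bf 27}, 1809--1836.
\item OpenAI (2026) Nonuniqueness of percolation on nonamenable
quasi-transitive graphs. Preprint, {\tt github.com/openai/math}.
\item Sidoravicius, V., Wang, L. and Xiang, K. (2023) Limit set of branching
random walks on hyperbolic groups. {\it Comm. Pure Appl. Math.} {\bf 76},
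2765--2803.
\item Soardi, P. M. and Woess, W. (1990) Amenability, unimodularity, and the
spectral radius of random walks on infinite graphs. {\it Math. Z.} {\bf 205},
471--486.
\item Tim\'ar, \'A. (2006) Neighboring clusters in Bernoulli percolation.
{\it Ann. Probab.} {\bf 34}, 2332--2343.
\item Tim\'ar, \'A. (2014) A stationary random graph of no growth rate.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50}, 1161--1164.
\end{enumerate}

\end{document}
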